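\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsfonts,amsthm,mathtools,esint}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Fractional Hardy--Sobolev--Maz'ya inequalities]{A short proof of the weighted fractional Hardy--Sobolev--Maz'ya inequality with singularity on a flat submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the weighted fractional Hardy--Sobolev--Maz'ya inequality of Kijaczko and Sahu, in which the singular set is a flat submanifold of codimension $k$, $1\leq k<d$. We also reprove the underlying Hardy inequality and the optimality of its constant. One change of variables gives an exact formula for the Hardy deficit, and a pointwise estimate on half-balls bounds the deficit from below for all $p>1$ at once. No principal values, quantitative convexity estimates, dyadic decompositions or Sobolev embeddings are needed.
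\end{abstract}

\maketitle

\section{Introduction}

Fractional Hardy inequalities bound a singular weighted $L^p$ norm by the Gagliardo seminorm. For a point singularity, Frank and Seiringer \cite{FS} found the best constant for every $p\geq1$ by means of a nonlinear ground state representation, and Dyda and Kijaczko \cite{DK1} allowed power weights in the seminorm. A Hardy--Sobolev--Maz'ya inequality asserts that, after the best Hardy term is subtracted, what is left still controls an $L^q$ norm. For the half-space we refer to \cite{Sloane,DF,DLV} when $p\geq2$ and to \cite{DK2} when $1<p<2$. Singularities on a flat submanifold were studied by Mallick \cite{Mallick} for $p=2$ and by Sahu \cite{Sahu}. In this setting Kijaczko and Sahu \cite{KS} determined the sharp weighted Hardy constant and proved the Hardy--Sobolev--Maz'ya inequality for all $p>1$. The local counterpart for $1<p<2$ was settled later, in \cite{BKS}.

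\smallskip

The purpose of this article is to give an elementary proof of these two results of \cite{KS}. They are Theorems \ref{thm:hardy} and \ref{thm:hsm} below, the second being the main one.

\smallskip

Let $1\leq k\leq d$ be integers. We write $x=(x_k,x_{d-k})\in\R^k\times\R^{d-k}$, where the second variable is absent if $k=d$, and we put $K=\{x:x_k=0\}$ and $\e=(1,0,\dots,0)\in\R^d$. For $s\in(0,1)$, $p\geq1$ and $\alpha,\beta\in(-k,sp)$, let
\[
E[u]=\int_{\R^d}\int_{\R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}|x_k|^\alpha|y_k|^\beta\,dx\,dy,
\qquad
\gamma=\frac{k+\alpha+\beta-sp}{p}.
\]
The class of test functions is $X=C^1_c(\R^d)$ if $\gamma>0$, and $X=C^1_c(\R^d\setminus K)$ if $\gamma\leq0$. The Hardy constant is
\begin{equation}\label{eq:C}
\mathcal C=\frac{\pi^{(d-k)/2}\,\Gamma\left(\frac{k+sp}{2}\right)}{\Gamma\left(\frac{d+sp}{2}\right)}
\int_0^1r^{sp-1}(r^{-\alpha}+r^{-\beta})\,|1-r^\gamma|^p\,\Phi(r)\,dr,
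\end{equation}
where $\Phi(r)=\int_{\mathbb S^{k-1}}|\e_k-r\sigma|^{-k-sp}\,d\sigma$, with the counting measure on $\mathbb S^0$. It is positive unless $\gamma=0$.

\begin{theorem}[Sharp weighted fractional Hardy inequality]\label{thm:hardy}
Let $1\leq k\leq d$, $s\in(0,1)$, $p\geq1$ and $\alpha,\beta\in(-k,sp)$. Then $\mathcal C$ is finite, and it is the largest constant such that
\begin{equation}\label{eq:hardy}
E[u]\geq\mathcal C\int_{\R^d}\frac{|u(x)|^p}{|x_k|^{sp-\alpha-\beta}}\,dx\qquad\text{for all }u\in X.
\end{equation}
\end{theorem}

The difference of the two sides can be written down exactly. With $a^{\langle t\rangle}=|a|^t\operatorname{sgn}a$, define for $\lambda>0$
\[
F_\lambda(a,b)=|a-\lambda b|^p-(1-\lambda)^{\langle p-1\rangle}\left(|a|^p-\lambda|b|^p\right).
\]
This function is nonnegative (Lemma \ref{lem:F}). For $x,y\notin K$, set
\[
\lambda(x,y)=\left(\frac{|x_k|}{|y_k|}\right)^{\gamma},\qquad
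J(x,y)=\frac{|x_k|^{sp-k-\beta}|y_k|^\beta}{|x-y|^{d+sp}}.
\]
The next statement is the ground state representation of \cite{FS}, written for the present kernel. We will prove it directly.

\begin{theorem}[Hardy inequality with the exact remainder]\label{thm:identity}
Under the assumptions of Theorem \ref{thm:hardy}, let $u\in X$ and $v(x)=|x_k|^\gamma u(x)$. Then
\begin{equation}\label{eq:identity}
E[u]=\mathcal C\int_{\R^d}\frac{|u(x)|^p}{|x_k|^{sp-\alpha-\beta}}\,dx
+\iint F_{\lambda(x,y)}\big(v(x),v(y)\big)J(x,y)\,dx\,dy.
\end{equation}
\end{theorem}

Our main observation is that very little of this remainder is needed. It is enough to keep the pairs $(x,y)$ at comparable distances from $K$ along which $|v|$ drops by at least one half.

\begin{theorem}[Weighted fractional Hardy--Sobolev inequality]\label{thm:hs}
Let $1\leq k<d$, $s\in(0,1)$, $1\leq p<q$ and $(d-sp)q\leq dp$. Put $\delta=(d-k)\big(\frac qp-1\big)$. There are $\Lambda,c>0$, depending only on $d,k,s,p,q$, with the following property. If $v$ is continuous on $\R^d\setminus K$, if $\int_{\R^d}|v(x)|^q|x_k|^{\delta-k}\,dx<\infty$, and if
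\[
P=\left\{(x,y):\ 0<|x_k|\leq|y_k|\leq(1+\Lambda)|x_k|,\quad|v(y)|\leq\tfrac12|v(x)|\right\},
\]
then
\begin{equation}\label{eq:hs}
\iint_P\frac{|v(x)|^p}{|x-y|^{d+sp}}|x_k|^{sp-k}\,dx\,dy
\geq c\left(\int_{\R^d}|v(x)|^q|x_k|^{\delta-k}\,dx\right)^{\frac pq}.
\end{equation}
\end{theorem}

On $P$, strict convexity and compactness give $F_\lambda(v(x),v(y))\geq c|v(x)|^p$ for every $p>1$. Thus the last two theorems combine at once into the main result.

\begin{theorem}[Weighted fractional Hardy--Sobolev--Maz'ya inequality]\label{thm:hsm}
Let $1\leq k<d$, $s\in(0,1)$, $p>1$ and $\alpha,\beta\in(-k,sp)$. Let $q>p$, with $q\leq\frac{dp}{d-sp}$ if $sp<d$, and put $\theta=d+(sp-d)\frac qp$. There is $C_0=C_0(d,k,s,p,q,\alpha,\beta)>0$ such that, for all $u\in X$,
\begin{equation}\label{eq:hsm}
E[u]-\mathcal C\int_{\R^d}\frac{|u(x)|^p}{|x_k|^{sp-\alpha-\beta}}\,dx
\geq C_0\left(\int_{\R^d}|u(x)|^q|x_k|^{\frac qp(\alpha+\beta)-\theta}\,dx\right)^{\frac pq}.
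\end{equation}
\end{theorem}

Theorems \ref{thm:hardy} and \ref{thm:hsm} contain \cite[Theorems 1.1 and 1.5]{KS}. The hypotheses $\alpha+\beta\in(-k,sp)$, $\gamma\neq0$ and $sp\leq d$ made there are not needed. We do not treat the logarithmic substitute for \eqref{eq:hsm} when $k=d$, for which see \cite[Theorem 1.6]{KS}.

\smallskip

Let us compare the proofs. In \cite{KS}, the ground state representation is justified by the locally uniform convergence of a principal value, taken from \cite{DK1}. Optimality is reduced to the known case $k=d$, with the help of $A_1$ weights and a maximal function estimate. The deficit is then bounded by two different remainders, that of \cite{FS} for $p\geq2$ and that of \cite{DK2} for $1<p<2$. Each remainder is estimated through a dyadic decomposition, the Sobolev--Poincar\'e inequality on the pieces, and a chain of averages. As noted in \cite{KS}, for $sp<d$ this last step can be replaced by the inequality of \cite{DLV}, which rests on potential estimates in John domains and two-weight bounds for Riesz potentials. We use none of these results. A single change of variables (Lemma \ref{lem:m}) yields the identity \eqref{eq:identity}, the optimality of $\mathcal C$, and the only global step in the proof of \eqref{eq:hs}. The rest of that proof takes place at one fixed point.

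\smallskip

Several ingredients have earlier sources. The function $F_\lambda$ and its positivity come from \cite[Lemma 2.6]{FS}. Lemma \ref{lem:m} is a version of the classical symmetry of homogeneous kernels \cite[Theorem 319]{HLP}, or of the mass transport principle \cite{BLPS}. Discarding a set of points by comparison with regions farther from the singular set goes back to Dyda \cite{Dyda}; see also \cite{DV}. Choosing a radius separately at each point is the idea of Hedberg \cite{Hedberg} and of the pointwise proof of the fractional Sobolev inequality attributed to Brezis (see \cite[Chapter 15]{Ponce}). Interactions between separated level sets are used in \cite{SV}. Finally, reversal of the kernel, outward averages and logarithmic cutoffs also appear in the recent work \cite{CJTZ} on Hardy inequalities with mixed exponents.

\smallskip

Section \ref{sec:hardy} contains the change of variables and the proofs of Theorems \ref{thm:hardy} and \ref{thm:identity}. Theorems \ref{thm:hs} and \ref{thm:hsm} are proved in Section \ref{sec:hs}. The letters $c$ and $C$ denote positive constants which may change from line to line and do not depend on $u$, $v$, $x$ or $y$.

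\section{Invariant kernels and Hardy inequalities}\label{sec:hardy}

Let $\Omega=\R^d\setminus K$ and $d\mu(x)=|x_k|^{-k}\,dx$. We call a Borel function $H:\Omega\times\Omega\to[0,\infty]$ an \emph{invariant kernel} if $H(gx,gy)=a^{-d-k}H(x,y)$ for every map
\begin{equation}\label{eq:g}
gx=(aOx_k,\ ax_{d-k}+b),\qquad a>0,\quad O\in O(k),\quad b\in\R^{d-k}.
\end{equation}
Its \emph{mass} is $m(H)=\int_\Omega H(\e,y)\,dy$. For example, $J$ is invariant, and so is its product with any nonnegative Borel function of $|x_k|/|y_k|$ and $|x-y|/|x_k|$.

\begin{lemma}\label{lem:m}
If $H$ is an invariant kernel and $f\geq0$ is measurable, then
\[
\iint f(x)H(x,y)\,dx\,dy=\iint f(y)H(x,y)\,dx\,dy=m(H)\int_\Omega f\,d\mu.
\]
\end{lemma}

\begin{proof}
Every $x\in\Omega$ equals $g\e$ for some $g$ with $a=|x_k|$. Substituting $y=gz$ gives $\int H(x,y)\,dy=m(H)|x_k|^{-k}$. Likewise $\int H(x,y)\,dx=m'|y_k|^{-k}$, where $m'=\int H(x,\e)\,dx$. By Tonelli's theorem, it remains to show that $m'=m(H)$.

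Given $y\in\Omega$, let $r=|y_k|$. In \eqref{eq:g} take $a=1/r$, $b=-y_{d-k}/r$, and an orthogonal map $O$ which exchanges $\e_k$ and $y_k/r$. Then $gy=\e$ and $g\e=y^*:=(y_k/r^2,-y_{d-k}/r)$, so that $H(\e,y)=r^{-d-k}H(y^*,\e)$. The map $y\mapsto y^*$ is an involution of $\Omega$ with Jacobian $r^{-2k}r^{-(d-k)}=r^{-d-k}$. Integrating in $y$ gives $m(H)=m'$.
\end{proof}

\begin{lemma}\label{lem:F}
For $p\geq1$ we have $F_\lambda\geq0$. If $p>1$ and $I\subset(0,\infty)$ is compact, there is $c=c(p,I)>0$ such that
\[
F_\lambda(a,b)\geq c|a|^p\qquad\text{whenever }\lambda\in I\text{ and }|b|\leq\tfrac12|a|.
\]
\end{lemma}

\begin{proof}
For $\lambda<1$, convexity of $|\cdot|^p$ applied to $a=(1-\lambda)\frac{a-\lambda b}{1-\lambda}+\lambda b$ gives
\[
|a|^p\leq(1-\lambda)^{1-p}|a-\lambda b|^p+\lambda|b|^p,
\]
that is, $F_\lambda(a,b)\geq0$. The inequality is strict if $p>1$ and $a\neq b$. The same holds for $\lambda\geq1$, because $F_1(a,b)=|a-b|^p$ and $F_\lambda(a,b)=\lambda^pF_{1/\lambda}(b,a)$. Hence, for $p>1$, the continuous function $(\lambda,z)\mapsto F_\lambda(1,z)$ has a positive minimum on $I\times\{|z|\leq\frac12\}$. Finally, $F_\lambda(a,b)=|a|^pF_\lambda(1,b/a)$ for $a\neq0$.
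\end{proof}

\subsection{Proof of Theorem \ref{thm:identity}}

Write $\lambda=\lambda(x,y)$. The substitution $v=|x_k|^\gamma u$ gives
\begin{equation}\label{eq:subst}
E[u]=\iint|v(x)-\lambda v(y)|^pJ\,dx\,dy,\qquad
\int_{\R^d}\frac{|u(x)|^p}{|x_k|^{sp-\alpha-\beta}}\,dx=\int_\Omega|v|^p\,d\mu,
\end{equation}
and the last integral is finite for $u\in X$. We first check that
\begin{equation}\label{eq:Cm}
m\big(|1-\lambda|^pJ\big)=\int_{\R^d}\frac{\big|1-|y_k|^{-\gamma}\big|^p|y_k|^\beta}{|\e-y|^{d+sp}}\,dy=\mathcal C<\infty.
\end{equation}
Let $A$ be the factor in front of the integral in \eqref{eq:C}. By the Beta integral, $\int_{\R^{d-k}}(t^2+|z|^2)^{-(d+sp)/2}\,dz=At^{-k-sp}$ for $t>0$. Hence the integral in \eqref{eq:Cm} equals
\[
A\int_0^\infty|1-r^{-\gamma}|^p\,r^{k+\beta-1}\Phi(r)\,dr.
\]
Substituting $r\mapsto1/r$ on $(1,\infty)$ and using $\Phi(1/r)=r^{k+sp}\Phi(r)$, we arrive at \eqref{eq:C}.

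For finiteness, let $J_\ve=J\,\one_{\{|x-y|>\ve|x_k|\}}$, which is an invariant kernel. The function $|y_k|^a(1+|y|)^{-d-sp}$ is integrable on $\R^d$ when $-k<a<sp$. Both $\beta$ and $\beta-p\gamma=sp-k-\alpha$ lie in this range, so
\begin{equation}\label{eq:finite}
m\big((1+\lambda)^pJ_\ve\big)<\infty\qquad\text{for every }\ve>0.
\end{equation}
Near $y=\e$ the integrand in \eqref{eq:Cm} is $O(|\e-y|^{p-d-sp})$, which is integrable. This proves \eqref{eq:Cm}.

By \eqref{eq:finite}, we may apply Lemma \ref{lem:m} separately on $\{\lambda<1\}$ and $\{\lambda>1\}$ to replace $|v(y)|^p$ by $|v(x)|^p$ in the following absolutely convergent integral:
\begin{align*}
\iint(1-\lambda)^{\langle p-1\rangle}\big(|v(x)|^p-\lambda|v(y)|^p\big)J_\ve\,dx\,dy
&=\iint|1-\lambda|^p|v(x)|^pJ_\ve\,dx\,dy\\
&=m\big(|1-\lambda|^pJ_\ve\big)\int_\Omega|v|^p\,d\mu.
\end{align*}
By the definition of $F_\lambda$, this means that
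\[
\iint|v(x)-\lambda v(y)|^pJ_\ve\,dx\,dy
=m\big(|1-\lambda|^pJ_\ve\big)\int_\Omega|v|^p\,d\mu+\iint F_\lambda\big(v(x),v(y)\big)J_\ve\,dx\,dy.
\]
All integrands are nonnegative. Letting $\ve\downarrow0$, we obtain \eqref{eq:identity} by monotone convergence. \qed

\subsection{Proof of Theorem \ref{thm:hardy}}

Inequality \eqref{eq:hardy} follows from \eqref{eq:identity} and $F_\lambda\geq0$, so only optimality remains. Write $v(x)-\lambda v(y)=(1-\lambda)v(y)+(v(x)-v(y))$ in \eqref{eq:subst}. Minkowski's inequality, Lemma \ref{lem:m} and \eqref{eq:Cm} give
\begin{equation}\label{eq:upper}
E[u]^{1/p}\leq\mathcal C^{1/p}\|v\|_{L^p(\mu)}+\left(\iint|v(x)-v(y)|^pJ\,dx\,dy\right)^{1/p}.
\end{equation}
We make the last term negligible. Let $B$ be the unit ball of $\R^{1+d-k}$, fix a nonzero $\phi\in C_c^\infty(B)$, and for $N\geq3$ put
\[
\Psi_N(x)=\frac1{\ln N}\left(\ln|x_k|,\ \frac{x_{d-k}}N\right),\qquad
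v_N=\phi\circ\Psi_N,\qquad S_N=\Psi_N^{-1}(B).
\]
Then $u_N=|x_k|^{-\gamma}v_N\in C_c^\infty(\Omega)\subset X$. Polar coordinates in $x_k$ show that $\Psi_N$ carries $\mu$ to a multiple of Lebesgue measure. Thus $\mu(S_N)=C\|v_N\|_{L^p(\mu)}^p$, where, here and below, $C$ depends on $\phi$ but not on $N$.

If $x$ or $y$ belongs to $S_N$, then $\tau:=\min\{|x_k|,|y_k|\}<N$, and therefore $|\Psi_N(x)-\Psi_N(y)|\leq|x-y|/(\tau\ln N)$. Since $\phi$ is bounded and Lipschitz, for all $x,y\in\Omega$ we have
\[
|v_N(x)-v_N(y)|^p\leq C\big(\one_{S_N}(x)+\one_{S_N}(y)\big)h_N(x,y),\qquad
h_N=\min\left\{1,\frac{|x-y|}{\tau\ln N}\right\}^p.
\]
The kernel $h_NJ$ is invariant, so Lemma \ref{lem:m} yields
\[
\iint|v_N(x)-v_N(y)|^pJ\,dx\,dy\leq C\,m(h_NJ)\,\|v_N\|^p_{L^p(\mu)}.
\]
We have $m(h_3J)<\infty$, by \eqref{eq:finite} away from $\e$ and by the bound $O(|\e-y|^{p-d-sp})$ near $\e$. As $h_N\downarrow0$, dominated convergence gives $m(h_NJ)\to0$. By \eqref{eq:upper}, $\limsup_{N\to\infty}E[u_N]/\|v_N\|^p_{L^p(\mu)}\leq\mathcal C$, as required. \qed

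\section{Proofs of Theorems \ref{thm:hs} and \ref{thm:hsm}}\label{sec:hs}

For $x\in\Omega$ and $\rho>0$, consider the half-ball facing away from $K$,
\[
B^+(x,\rho)=\{y\in\R^d:\ |y-x|<\rho,\ (y_k-x_k)\cdot x_k>0\}.
\]
Its measure is a constant multiple of $\rho^d$, and
\begin{equation}\label{eq:half}
|x_k|^2+|y_k-x_k|^2\leq|y_k|^2\leq(|x_k|+\rho)^2\qquad\text{for }y\in B^+(x,\rho).
\end{equation}
In particular, its closure lies in $\Omega$. The symbol $\fint$ denotes an average with respect to Lebesgue measure.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hs}}]
Let $d\nu=|x_k|^\delta\,d\mu$. Multiplying $v$ by a nonzero constant does not change $P$, so we may assume that $\int_\Omega|v|^q\,d\nu=1$. Put
\[
M(x,\rho)=\fint_{B^+(x,\rho)}|v(y)|^q\,dy.
\]

\smallskip
\emph{Step 1: the average over a large half-ball is usually small.}
For $\Lambda>0$, the kernel
\[
H(x,y)=\frac{\one_{B^+(x,\Lambda|x_k|)}(y)}{\big|B^+(x,\Lambda|x_k|)\big|}\,\frac{|x_k|^{\delta-k}}{|y_k|^{\delta}}
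\]
is invariant. Lemma \ref{lem:m} with $f(y)=|v(y)|^q|y_k|^\delta$, followed by \eqref{eq:half}, gives
\[
\int_\Omega M(x,\Lambda|x_k|)\,d\nu(x)=m(H)=\fint_{B^+(\e,\Lambda)}\frac{dy}{|y_k|^{\delta}}
\leq\fint_{|z|<1}\frac{dz}{(1+\Lambda^2|z_k|^2)^{\delta/2}}.
\]
Since $\delta>0$, the right-hand side tends to $0$ as $\Lambda\to\infty$. Fix $\Lambda=\Lambda(d,k,p,q)$ so that it is at most $2^{-q-2}$, and let
\[
G=\left\{x\in\Omega:\ M(x,\Lambda|x_k|)<2^{-q-1}|v(x)|^q\right\}.
\]
Then $\int_{\Omega\setminus G}|v|^q\,d\nu\leq2^{q+1}\cdot2^{-q-2}=\frac12$, and hence
\begin{equation}\label{eq:G}
\int_G|v|^q\,d\nu\geq\frac12.
\end{equation}

\smallskip
\emph{Step 2: a pointwise estimate on $G$.}
Fix $x\in G$ and write $t=|x_k|$ and $P_x=\{y:(x,y)\in P\}$. The function $\rho\mapsto M(x,\rho)$ is continuous and tends to $|v(x)|^q>0$ as $\rho\to0$. So there is $\rho\in(0,\Lambda t)$ with
\begin{equation}\label{eq:stop}
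M(x,\rho)=2^{-q-1}|v(x)|^q.
\end{equation}
By \eqref{eq:half}, we have $t\leq|y_k|\leq(1+\Lambda)t$ on $B^+(x,\rho)$. We use \eqref{eq:stop} twice.

First, by Chebyshev's inequality, $|v(y)|>\frac12|v(x)|$ on at most half of $B^+(x,\rho)$. The remaining points belong to $P_x$, so
\begin{equation}\label{eq:first}
\int_{P_x}\frac{dy}{|x-y|^{d+sp}}\geq\frac{|B^+(x,\rho)|}{2\rho^{d+sp}}=c\rho^{-sp}.
\end{equation}

Second, the normalization of $v$ gives
\[
1\geq\int_{B^+(x,\rho)}|v|^q\,d\nu\geq c\,t^{\delta-k}\rho^d|v(x)|^q.
\]
As $\delta+d-k=(d-k)q/p$, this reads $|v(x)|^qt^{(d-k)q/p}\leq C(t/\rho)^d$. Raising it to the power $1-p/q$, we get
\begin{equation}\label{eq:second}
|v(x)|^{q-p}\,t^\delta\leq C(t/\rho)^{d(1-p/q)}\leq C(t/\rho)^{sp}.
\end{equation}
The last inequality holds because $t/\rho>1/\Lambda$ and $d(1-p/q)\leq sp$, which is our assumption on $q$.

Multiplying \eqref{eq:second} by $|v(x)|^pt^{-k}$ and using \eqref{eq:first}, we eliminate $\rho$:
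\[
|v(x)|^q|x_k|^{\delta-k}\leq C\,|v(x)|^p|x_k|^{sp-k}\int_{P_x}\frac{dy}{|x-y|^{d+sp}},\qquad x\in G.
\]
Integrating over $G$ and applying \eqref{eq:G} proves \eqref{eq:hs}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hsm}}]
Let $u\in X$ and $v=|x_k|^\gamma u$. Then $v$ is bounded, has bounded support and is continuous on $\Omega$. Since $\delta>0$, Theorem \ref{thm:hs} applies to $v$. On $P$ the ratio $|y_k|/|x_k|$ lies in $[1,1+\Lambda]$. Thus $\lambda(x,y)$ stays in a fixed compact subset of $(0,\infty)$, and $|y_k|^\beta\geq c|x_k|^\beta$. By Theorem \ref{thm:identity}, Lemma \ref{lem:F} and Theorem \ref{thm:hs},
\begin{align*}
E[u]-\mathcal C\int_{\R^d}\frac{|u(x)|^p}{|x_k|^{sp-\alpha-\beta}}\,dx
&\geq\iint_PF_{\lambda(x,y)}\big(v(x),v(y)\big)J(x,y)\,dx\,dy\\
&\geq c\iint_P\frac{|v(x)|^p}{|x-y|^{d+sp}}|x_k|^{sp-k}\,dx\,dy\\
&\geq c\left(\int_{\R^d}|u(x)|^q|x_k|^{q\gamma+\delta-k}\,dx\right)^{\frac pq}.
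\end{align*}
This is \eqref{eq:hsm}, because $q\gamma+\delta-k=\frac qp(\alpha+\beta)-\theta$.
\end{proof}

\begin{remark}
Theorem \ref{thm:hs} also contains both Hardy--Sobolev inequalities of \cite[Theorem 1.4]{KS}. Indeed, let $w$ be a positive continuous function on $(0,\infty)^2$, homogeneous of degree $sp-k$. On $P$ we have $w(|x_k|,|y_k|)\geq c|x_k|^{sp-k}$ and $|v(x)-v(y)|\geq\frac12|v(x)|$. Therefore
\[
\iint\frac{|v(x)-v(y)|^p}{|x-y|^{d+sp}}\,w(|x_k|,|y_k|)\,dx\,dy
\geq c\left(\int_{\R^d}\frac{|v(x)|^q}{|x_k|^{\theta+(k-sp)\frac qp}}\,dx\right)^{\frac pq}
\]
for all $v\in C_c^1(\R^d)$. The two weights considered there are of this form, the second one with $p=2$.
\end{remark}

\begin{remark}
The assumption $k<d$ enters only through $\delta>0$. For $k=d$, the kernel $H$ of Step 1 has mass $1$ for every $\Lambda$, and the argument breaks down. This agrees with the failure of \eqref{eq:hsm} for a point singularity, shown in \cite[Section 4]{KS} for $q=dp/(d-sp)$.
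\end{remark}

\begin{thebibliography}{99}

\bibitem{BKS} A. Banerjee, M. Kijaczko and V. Sahu, \emph{Hardy--Sobolev--Maz'ya inequalities for $1<p<2$}, arXiv:2610.22540 (2026).

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. 9 (1999), 29--66.

\bibitem{CJTZ} J. Cao, Y. Jin, L. Tang and C. Zhu, \emph{Sharpness transitions for weighted Triebel--Lizorkin Hardy inequalities with $p<q$}, arXiv:2610.32671 (2026).

\bibitem{Dyda} B. Dyda, \emph{A fractional order Hardy inequality}, Illinois J. Math. 48 (2004), 575--588.

\bibitem{DF} B. Dyda and R. L. Frank, \emph{Fractional Hardy--Sobolev--Maz'ya inequality for domains}, Studia Math. 208 (2012), 151--166.

\bibitem{DK1} B. Dyda and M. Kijaczko, \emph{Sharp weighted fractional Hardy inequalities}, Studia Math. 274 (2024); arXiv:2210.06760.

\bibitem{DK2} B. Dyda and M. Kijaczko, \emph{Sharp fractional Hardy inequalities with a remainder for $1<p<2$}, J. Funct. Anal. 286 (2024); arXiv:2301.11263.

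\bibitem{DLV} B. Dyda, J. Lehrb\"ack and A. V. V\"ah\"akangas, \emph{Fractional Hardy--Sobolev type inequalities for half spaces and John domains}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1709.03296.

\bibitem{DV} B. Dyda and A. V. V\"ah\"akangas, \emph{A framework for fractional Hardy inequalities}, Ann. Acad. Sci. Fenn. Math. 39 (2014), 675--689.

\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Hedberg} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{KS} M. Kijaczko and V. Sahu, \emph{Weighted fractional Hardy--Sobolev and Hardy--Sobolev--Maz'ya inequalities with singularities on flat submanifold}, Commun. Contemp. Math. (2026); arXiv:2503.19057. Statement numbers refer to the arXiv version.

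\bibitem{Mallick} A. Mallick, \emph{Extremals for fractional order Hardy--Sobolev--Maz'ya inequality}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{Ponce} A. C. Ponce, \emph{Elliptic PDEs, Measures and Capacities}, EMS Tracts in Mathematics 23, European Mathematical Society, 2016.

\bibitem{Sahu} V. Sahu, \emph{Weighted fractional Hardy inequalities with singularity on any flat submanifold}, J. Math. Anal. Appl. (2025); arXiv:2409.13050.

\bibitem{SV} O. Savin and E. Valdinoci, \emph{Density estimates for a nonlocal variational model via the Sobolev inequality}, SIAM J. Math. Anal. 43 (2011); arXiv:1103.6205.

\bibitem{Sloane} C. A. Sloane, \emph{A fractional Hardy--Sobolev--Maz'ya inequality on the upper halfspace}, Proc. Amer. Math. Soc. 139 (2011), 4003--4016.

\end{thebibliography}

\end{document}
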